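# DOMAIN AND MONOCLINIC PHASES IN A RANDOM FIELD MODEL OF RELAXOR FERROELECTRICS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contour and coupling methods are used to determine the equilibrium states of a four-state clock model in which a random field raises the energy of one state at each site. Simulations by Fisch indicated that this field produces a domain phase, in which only one of the two Ising components orders. We prove that this phase exists in three or more dimensions when the exchange has a sufficiently long but finite range, even for an infinitely strong field. There are then exactly four pure translation-covariant states. In each of them one component has long-range order, while the other has exactly zero polarization and correlations which decay faster than any power. We also prove that there is a monoclinic phase, with exactly eight pure states. It occurs at low temperature in a strong field, and also between the domain phase and the ordinary ferroelectric phase. The proof does not cover nearest-neighbor exchange.

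## I. INTRODUCTION

The argument of Imry and Ma [1] predicts that discrete long-range order survives a weak random field above two dimensions. Halperin and Varma [2] brought random fields into the theory of disordered ferroelectrics, and they are now a standard ingredient of models for relaxors [3]. A vector random field leaves the Ising components of a strongly anisotropic spin uncoupled. Fisch [4] proposed a repulsive random Potts field, which couples them.

His simulations on simple cubic lattices showed that a strong field of this kind produces a "domain" phase. One component orders and the other does not, as in the $\langle\sigma\rangle$ phase of the Ashkin-Teller model [5]. He left open whether an intermediate phase, like the monoclinic phase seen in experiments [6], separates it from the ordinary ferroelectric. Since the mean-field ground states are not of domain type, he suggested adding a four-spin coupling to the mean-field theory.

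Related models have since been studied by simulation [7]. Salmon and Nobre [8] solved an infinite-range four-state clock model with vector random fields, and found that the two components order together at positive temperature.

On the rigorous side, long-range order in a weak random field was proved for the Ising model by Bricmont and Kupiainen [9]. Ding and Zhuang [10] found a Peierls argument which also covers Potts models. It has been extended to all subcritical Ising temperatures [11] and to general low-temperature systems with weak disorder and a local symmetry [12]. Crawford [13] proved that a weak uniaxial random field selects the ordering direction of an XY model with long finite range. None of these results yields the domain phase, which needs a strong field. It also needs a proof that one symmetry remains *unbroken* inside an ordered state.

In this work we give such a proof for exchange of long finite range, and classify all the translation-covariant states. We combine the coarse graining used for Kac interactions [14] with the joint rotation of spins and fields of Ref. [10] and the multiscale counting of Fisher, Fröhlich and Spencer [15]. Uniqueness within a phase is obtained by disagreement percolation [16], which De Masi *et al.* [17] applied to a Kac model without disorder.

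## II. THE MODEL

On the lattice $\mathbb Z^d$, with $d\ge3$, let
$$
H=-\frac{J_0}{2}\sum_{i,j}w_{ij}\,\mathbf S_i\cdot\mathbf S_j+h\sum_i\delta_{\mathbf S_i,\mathbf n_i},\qquad
w_{ij}=\frac1N\prod_{a=1}^d\Big(1-\frac{|i_a-j_a|}{R}\Big)_+ . \tag{1}
$$
The spins take the values $(\pm1,0)$ and $(0,\pm1)$. The quenched $\mathbf n_i$ are independent and uniform on the same set, and $0<h\le\infty$. The integer $R$ is the range, and $N=R^d$, so that $\sum_jw_{ij}=1$. This is the model of Ref. [4] with the total exchange $J_0$ spread over more neighbors. Note that $w=A^{T}A$, where $(As)_j$ is the average of $s$ over the cube $j+[0,R)^d$.

Write $\mathbf S_i=\frac12(\sigma_i+\tau_i,\sigma_i-\tau_i)$ and $s_i=(\sigma_i,\tau_i)\in\{\pm1\}^2$, and express the field $n_i$ in the same coordinates. With $K=J_0/2T$ and $q=1-e^{-h/T}$, the Boltzmann weight is
$$
\exp\Big(\frac K2\sum_{i,j}w_{ij}\,s_i\cdot s_j\Big)\prod_ip_{n_i}(s_i),\qquad p_n(s)=\frac{1-q\,\delta_{s,n}}{4-q}. \tag{2}
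$$
It is invariant under the symmetry group $G$ of the square, acting on $s$ and $n$ together. We refer to all eight elements of $G$ as rotations.

A *state* is a translation-invariant joint law $Q$ of $(n,s)$ in which $n$ has its prescribed distribution and, given $n$, the spins follow an infinite-volume Gibbs measure. Any limit of systems with periodic boundary conditions is a state. A state is *pure* if it is not a mixture of other states.

The mean-field free energy is the function on $\mathbb R^2$
$$
F(\mathbf x)=\frac{|\mathbf x|^2}{2K}-\Lambda(\mathbf x),\qquad
\Lambda=\frac14\sum_n\Lambda_n,\qquad
\Lambda_n(\mathbf x)=\ln\sum_sp_n(s)e^{s\cdot\mathbf x}. \tag{3}
$$
Let $\mathcal M$ be the set of $m$ for which $Km$ is a global minimum of $F$. Such $m$ satisfy $m=\nabla\Lambda(Km)$ and lie in $(-1,1)^2$. We call $(K,q)$ *regular* if $\mathcal M$ is a single orbit of $G$ and the Hessian of $F$ is positive definite at the minima. Four types of orbit are possible.

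| Phase | Representative $m$ | Size of orbit |
|---|---|---|
| paraelectric | $(0,0)$ | 1 |
| [1,0] ferroelectric | $m_1=m_2>0$ | 4 |
| [1,1] domain | $m_1>m_2=0$ | 4 |
| monoclinic | $m_1>m_2>0$ | 8 |

The brackets give the direction of $\mathbf S$, as in Ref. [4]. By the implicit function theorem, the regular points of each type form an open set.

## III. PHASE DIAGRAM

Put $u=q/(4-q)$ and $K_c=1/(1-u^2)$. Let $q_*\approx0.9223$ be the real root of $q^3+2q^2+32q=32$.

**Theorem 1.** *The following points are regular, with the types stated.*

*(a) For $K<K_c$ the type is paraelectric.*

*(b) For $h=\infty$ it is domain when $9/8<K<K_M$, and monoclinic for all $K>K_M$. Here $K_M=x(8\cosh^2x+1)/(4\sinh2x)\approx1.722$, where $x\approx1.537$ is the unique positive root of*
$$
x\coth x=\frac{8\cosh^2x+1}{4\cosh^2x+5}. \tag{4}
$$

*(c) For $K$ slightly above $K_c$, it is [1,0] if $q<q_*$ and domain if $q>q_*$.*

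*(d) For $q$ slightly above $q_*$ there are $K_2>K_1>K_c$ such that the type is domain on $(K_c,K_1)$, monoclinic on $(K_1,K_2)$, and [1,0] just above $K_2$. The widths $K_1-K_c$ and $K_2-K_1$ are of exact order $q-q_*$ and $(q-q_*)^2$.*

The proof is in the Appendix. The four regions meet at $T\approx0.455J_0$, $h\approx1.16J_0$. Our main result is that these phases are present at finite range.

**Theorem 2.** *Let $d\ge3$. For every compact set of regular points there is an $R_0$ such that the following holds on that set for all $R\ge R_0$.*

*(a) There is exactly one pure state $Q_m$ for each $m\in\mathcal M$, and every state is a mixture of these.*

*(b) For $g\in G$ we have $gQ_m=Q_{gm}$. The polarization of $Q_m$ is therefore fixed by every symmetry which fixes $m$. It tends to $m$ as $R\to\infty$.*

*(c) Let $O_i$ and $O'_j$ be components of $s_i$ and $s_j$. With brackets for thermal averages in $Q_m$ and a bar for the disorder average,*
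$$
\Big|\overline{\langle O_iO'_j\rangle}-\overline{\langle O_i\rangle}\;\overline{\langle O'_j\rangle}\Big|
+\overline{\big|\langle O_iO'_j\rangle-\langle O_i\rangle\langle O'_j\rangle\big|}
\le C_R\,e^{-c_R|i-j|^{1/25}} \tag{5}
$$
*for some positive constants $C_R$ and $c_R$.*

For example, take $d=3$, $h=\infty$ and $T_M<T<4J_0/9$, where $T_M=J_0/2K_M\approx0.290J_0$. For large $R$ there are exactly four pure states. In one of them $\overline{\langle\sigma_i\rangle}=m_R>0$ and $\overline{\langle\tau_i\rangle}=0$. Two clock states then have occupation exactly $(1+m_R)/4$ each, and the other two $(1-m_R)/4$. The structure factor of $\sigma$ has a Bragg peak, while that of $\tau$ is infinitely differentiable. For fixed $T<T_M$ and large $R$ there are exactly eight pure states. Both conclusions persist for large finite $h$.

Theorem 2 is proved in the next three sections. There $c$ and $C$ are positive constants independent of $R$ and of the regions considered, and $o(\cdot)$ refers to $R\to\infty$. We always take $R$ large. All constants can be chosen locally uniformly on the regular set.

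## IV. DOMAIN WALLS

Divide the lattice into cubic *blocks* of side $\lceil R/10\rceil$. Divide every block in the same way into rectangular *cells* with sides between $\sqrt R$ and $2\sqrt R$. Distance and adjacency of blocks refer to the maximum norm, so interacting sites are at most 10 blocks apart. Let $\hat v$ be the union of the block $v$ and its neighbors. Then $w_{ij}\ge c/N$ for $i,j\in\hat v$.

A block is *atypical* if, in one of its cells, the frequency of some value of $n$ differs from $1/4$ by more than $R^{-1/4}$. By Hoeffding's inequality this has probability at most $e^{-cR}$, independently for different blocks.

Let $\bar s_i$ be the average of $s$ over the cell containing $i$, and put
$$
E_v=\min_{m\in\mathcal M}\frac1{|\hat v|}\sum_{i\in\hat v}|\bar s_i-m|^2 .
$$
The block $v$ is *good* if $E_v\le\zeta$, and the minimizing $m$ is then its *label*. Otherwise it is *bad*. We take $\zeta$ so small that adjacent good blocks have equal labels, and that $v$ is bad whenever $\hat v$ contains a block with $s\equiv(1,1)$. Lemma 4 imposes one more smallness condition.

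A *wall* is a connected component of the $\rho$-neighborhood of the bad blocks, where the constant $\rho$ is chosen below. The *hull* of a finite wall is the wall together with the finite components of its complement. Hulls are nested or disjoint. By the isoperimetric inequality, a wall of $\ell$ blocks has a hull of at most $C\ell^{3/2}$ blocks.

We use two standard facts.

(i) If a set of blocks and its complement are both connected, then the blocks of either one which are adjacent to the other form a connected set [18].

(ii) The number of lists of at most $j$ vectors in $\mathbb Z^{D}$ with total length at most $\ell$ is at most $[C(1+\ell/j)]^{Dj}$.

Let $Q_\Omega$ be the joint law of $(n,s)$ in a box $\Omega$ with free boundary conditions, and let $Z(n)$ be the partition function of the weight (2) there.

**Lemma 1.** *Fix blocks $v_1,\dots,v_k$ and numbers $1\le S\le V$. Consider the event that these blocks lie in $k$ walls with disjoint hulls, farther than $\rho+2$ from the outside of $\Omega$, with total size in $[S,2S]$ and total hull size at most $V$. Its $Q_\Omega$-probability is at most $C\exp[-cRS(S/V)^{3/2}]$.*

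*Proof. Step 1: rotating the interiors.* Let $B$ be the set of bad blocks in the $k$ walls, and $B_t$ its $t$-neighborhood. The union of the walls is $B_\rho$.

By (i), the blocks of a wall which face one component of its complement share a label. Let $m_a$ be the label facing the exterior of the $a$th wall. To each block in an interior component, assign the label facing that component. The good blocks of the wall keep their own labels.

For $v\notin B$ in the $a$th hull, choose $g_v\in G$ which carries this label to $m_a$. We let $g_v$ depend only on the two labels, with $g_v=1$ when they are equal. Put $g_v=1$ everywhere else. Then $g$ changes only across bonds which touch $B$.

*Step 2: choosing the cut.* Let $e(t)=\sum_{v\in B_t}E_v$. We have $e(0)\ge\zeta|B|$, and hence $e(t)\le(2t+1)^de(0)$ for $t\le\rho$. This excludes sustained geometric growth. Given $\theta>0$, we can therefore fix $\rho=\rho(\theta,d)$ so that some $t\in[11,\rho-11]$ satisfies
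$$
e(t+10)-e(t-1)\le\theta\,e(t-1). \tag{6}
$$
Let $\Gamma$ be the set of sites in $B_t$. Interacting sites outside $\Gamma$ have the same $g$. Thus $(n,s)\to(gn,gs)$ preserves the factors of (2) which do not involve $\Gamma$.

Call the walls, $B$, $t$ and the labels on $B_\rho\setminus B$ a *description*. There are at most $C^S$ descriptions, and each determines $g$.

*Step 3: comparing weights.* Let $\sum'$ run over ordered pairs with at least one site in $\Gamma$, and put $I(\bar s)=\frac K4\sum'w_{ij}|\bar s_i-\bar s_j|^2$. Since $w$ varies by $o(1/N)$ over a pair of cells,
$$
\frac K2{\sum}'w_{ij}\,s_i\cdot s_j=\frac K2\sum_{i\in\Gamma}|\bar s_i|^2-I(\bar s)+I_0+o(NS).
$$
Here $I_0=\frac K2\sum_{i\notin\Gamma,j\in\Gamma}w_{ij}|\bar s_i|^2$ is unchanged by the rotation.

Fix the spins outside $\Gamma$ and the cell averages inside. By Chernoff's bound, the probability of these averages under $\prod p_{n_i}$ is at most $\exp\sum_{i\in\Gamma}[\Lambda_{n_i}(K\bar s_i)-K|\bar s_i|^2]$. The factors involving $\Gamma$, summed over spins with these averages, thus have logarithm at most
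$$
I_0-\sum_{i\in\Gamma}F(K\bar s_i)-I(\bar s)+\mathrm{err}. \tag{7}
$$
The error is $o(NS)$, plus at most $CN$ for each atypical block in $\Gamma$.

Now rotate, and sum freely over the spins in $\Gamma$. Apply the Gibbs variational inequality, using independent spins in the field $Km_a$ within the $a$th wall. The logarithm of the sum is at least
$$
I_0-|\Gamma|\min F-I(s^*)-\mathrm{err}. \tag{8}
$$
Here $s^*$ equals the appropriate $m_a$ in $\Gamma$ and $g\bar s$ outside, so $I(s^*)\le CN[e(t+10)-e(t)]$.

Regularity gives $F(Kz)-\min F\ge c\,\mathrm{dist}(z,\mathcal M)^2$ on $[-1,1]^2$. Average the inequality $|\bar s_i-m|^2\le2|\bar s_i-\bar s_j|^2+2|\bar s_j-m|^2$ over $i,j\in\hat v$, taking $m$ nearest to $\bar s_j$. Summing over $v\in B_{t-1}$, we find
$$
\sum_{i\in\Gamma}[F(K\bar s_i)-\min F]+I(\bar s)\ge cN\,e(t-1).
$$
The constants in these last two bounds do not depend on $\zeta$ or $\rho$. We choose $\theta$ in (6) small compared with their ratio. Since $e(t-1)\ge\zeta S/(2\rho+1)^d$, expression (8) then exceeds (7), apart from the errors, by at least $3\kappa NS$ for a constant $\kappa>0$.

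There are $e^{o(NS)}$ choices of cell averages in $\Gamma$. Also, for any fixed $c'>0$, the probability that some possible $B_\rho$ contains more than $c'S$ atypical blocks is at most $e^{-cRS}$. We take $c'$ small and exclude this event. Summing over the outside spins, we see that each description has Gibbs probability at most
$$
e^{-2\kappa NS}\,Z(gn)/Z(n). \tag{9}
$$

*Step 4: the gain from the random field.* It remains to show that $\ln Z(gn)-\ln Z(n)\le\kappa NS$ for all our $g$, except with the stated probability.

Changing one $n_i$ changes $\ln Z$ by at most $4K$, even for $h=\infty$, because each $p_n$ is normalized. Suppose $g$ and $g'$ differ on at most $D$ blocks. Given the disorder elsewhere, $\ln Z(gn)$ and $\ln Z(g'n)$ have the same mean. The bounded differences inequality gives
$$
\Pr\big(|\ln Z(gn)-\ln Z(g'n)|>z\big)\le2e^{-cz^2/(ND)}. \tag{10}
$$

Let $g^{(l)}$ take the most frequent value of $g$ on each dyadic cube of side $2^l$ blocks. In a box with sides of order $2^l$, the discrete Poincaré inequality bounds the number of blocks not carrying the most frequent value by $C2^l$ times the number of bonds across which $g$ changes. There are at most $CS$ such bonds in all. Hence $g^{(l)}$ differs from $g$ on at most $C2^lS$ blocks.

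By the same inequality, two cubes with a common face and different values of $g^{(l)}$ together contain at least $c2^{l(d-1)}$ such bonds. So $g^{(l)}$ jumps across at most $j=\lfloor CS2^{-l(d-1)}\rfloor$ faces. Each of these faces belongs to a cube containing a block of $B$.

List these blocks along tours of spanning trees of the walls, starting from the $v_a$. Their displacements, together with the increments of $a$, have total length at most $CS$. The faces and the values on their two sides determine $g^{(l)}$. By (ii), the number of possible $g^{(l)}$ is at most
$$
\exp\big[C(l+1)S\,2^{-l(d-1)}\big]. \tag{11}
$$

Let $2^{l_*}\le V/S<2^{l_*+1}$, and join $g$ to $1$ through $g^{(0)}=g,\ g^{(1)},\dots,g^{(l_*)},1$. The link which starts at $g^{(l)}$ alters at most $C2^lS$ blocks. For the last link this holds because $g\ne1$ on at most $V$ blocks.

Allow link $l$ a change of $\kappa NS\,2^{-l/4}/7$ in $\ln Z$. These allowances sum to less than $\kappa NS$. By (10), a given link exceeds its allowance with probability at most $2\exp(-cNS\,2^{-3l/2})$. Since $d-1\ge2$, this outweighs the count (11). Summing over $l\le l_*$, and summing (9) over descriptions, proves the lemma. ∎

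Until Sec. VI we require of a state only invariance under translations by whole blocks.

**Lemma 2.** *In any state, all walls are finite almost surely. The probability that given blocks $v_1,\dots,v_k$ lie in $k$ walls with disjoint hulls, each of size in $[\ell,2\ell)$, is at most $C\exp(-cRk\ell^{1/4})$.*

*Proof.* Let $\Omega$ have side $L$ blocks, with $L\to\infty$ at fixed $R$. For events in $\Omega$, the Gibbs property gives $Q\le e^{O(L^{d-1})}Q_\Omega$.

Let the event in the second statement have probability $p>0$. Place $M$ widely separated translates of it in $\Omega$, with $M$ of order $L^d$. With $Q$-probability at least $p/2$, at least $M'=\lceil pM/2\rceil$ of them occur. Apply Lemma 1 with $S=M'k\ell$ and $V=CS\ell^{1/2}$, and use $\binom M{M'}\le(2e/p)^{M'}$. This gives
$$
p/2\le e^{O(L^{d-1})}\big[(2e/p)\,e^{-cRk\ell^{1/4}}\big]^{M'}.
$$
The bracket must be at least 1, which is the required bound.

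Next suppose that a block lies in an infinite wall with probability $p>0$. Then, with probability at least $p/2$, so do at least $pL^d/2$ blocks of $\Omega$. Surround $\Omega$ by one layer of blocks with $s\equiv(1,1)$, and then by $2\rho+5$ layers with $\bar s=m+o(1)$ for some $m\in\mathcal M$. Prescribing these spins, and fields $n_i\ne s_i$, costs a factor $e^{O(L^{d-1})}$ in the enlarged box.

The outer layer of $\Omega$ is now bad, so all the blocks in question belong to one wall through a fixed block. Both its size and its hull size are of order $L^d$. Lemma 1 makes this event exponentially unlikely in $L^d$, a contradiction. ∎

Take $k=1$ and sum over $\ell=2^j$ and over positions. It follows that each block lies in finitely many hulls, and in none with probability at least $1-e^{-cR}$. By (i), the blocks outside all hulls form an infinite connected set of good blocks. We call their common label the *phase* of the configuration.

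The phase is unchanged by block translations and by altering finitely many spins. Its conditional law given $n$ is constant, by ergodicity of the disorder. Conditioning on the phase therefore produces a state. Every state is thus a mixture of states of definite phase.

## V. CORRELATION FUNCTIONS

Fix $m\in\mathcal M$. Group the blocks into cubic *tiles* of side $R$ blocks. A tile is *spoiled* if, within two tiles of it, some block is atypical, bad, or has a label other than $m$.

**Lemma 3.** *Fix $\epsilon>0$ and let $R$ be large. In a state of phase $m$, the probability that a given tile belongs to a connected set of $M$ tiles, more than $\epsilon M$ of them spoiled, is at most $Ce^{-M^{1/12}}$.*

*Proof.* We separate scales, as in the theory of greedy lattice animals [19]. The probability that atypical blocks spoil $\epsilon M/2$ tiles of some such set is at most $C^Me^{-c\epsilon RM}$. All other spoiling is caused by maximal hulls, and these are disjoint.

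The hull of a wall with size in $[2^j,2^{j+1})$ spoils at most $C4^j$ tiles. Hence, for some $j\ge0$, at least $k_j=\lceil c\epsilon M8^{-j}\rceil$ such hulls spoil tiles of the set. Choose a block from each of $k_j$ of these walls, and list them along a tour of the set. The displacements total at most $CR(M+2^jk_j)$. By (ii), there are at most $(CR8^j/\epsilon)^{dk_j}$ lists.

Lemma 2 now bounds the probability by $\sum_j\exp(-cRk_j2^{j/4})$. The claim follows because $k_j2^{j/4}\ge\max\{2^{j/4},(c\epsilon M)^{1/12}\}$. ∎

**Lemma 4.** *Fix the disorder. Let $U$ be a finite union of tiles containing the tile $\Delta$. Let $\mu$ and $\mu'$ be Gibbs measures in $U$ whose boundary conditions agree on the tiles outside $U$ adjacent to $\Delta$. Their marginals on $\Delta$ differ in total variation by at most*
$$
e^{-cR}+\mu(\Delta\text{ spoiled})+\mu'(\Delta\text{ spoiled}).
$$

*Proof.* By conditioning on the more distant spins, we may assume that $U$ consists of $\Delta$ and some of its neighbors. We may also assume that $U$ has no atypical block.

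Introduce Hubbard-Stratonovich variables $\xi_j=K(As)_j+\sqrt K z_j$ for all cubes which meet $U$. The $z_j$ are independent standard Gaussians in $\mathbb R^2$. Put $\phi=A^T\xi$. Given $\xi$, the spins in $U$ are independent, in the fields $\phi_i$. The density of $\xi$ is proportional to $e^{-\Phi(\xi)+b\cdot\xi}$, where
$$
\Phi(\xi)=\frac{|\xi|^2}{2K}-\sum_{i\in U}\Lambda_{n_i}(\phi_i),\qquad b=A(s1_{U^c}).
$$

Choose a smooth convex $\psi\ge0$ with bounded Hessian. Let it vanish within a distance $\delta$ of $Km$, and satisfy $\nabla^2\psi\ge2$ beyond a distance $2\delta$. Add $\sum_{i\in U}\psi(\phi_i)$ to $\Phi$. This changes the joint law of $(s,\xi)$, in total variation, by at most the probability that $|\phi_i-Km|>\delta$ for some $i\in U$.

Now $\phi_i$ is $K(ws)_i$ plus a Gaussian of variance $K/N$. If $\Delta$ is not spoiled, then $|(ws)_i-m|\le C\sqrt\zeta+o(1)$. For $\zeta$ small compared with $\delta^2$, the change is therefore at most $\mu(\Delta\text{ spoiled})+e^{-cR}$. The same holds for $\mu'$.

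We claim that the modified $\Phi$ is uniformly convex. Let $\chi_n=\nabla^2\Lambda_n(Km)$, with average $\chi$. Regularity means that $\|\chi\|<1/K$. Since $\nabla^2\Lambda_n\le2$, we have $\nabla^2(\Lambda_n-\psi)\le\chi_n+C\delta$ everywhere. The matrix $A\,\mathrm{diag}[1_U(\chi_{n_i}-\chi)]A^T$ has range $R$. Summing over typical cells shows that its entries are $o(1/N)$, so its norm is $o(1)$. Thus, for small $\delta$,
$$
\nabla^2\Phi\ge K^{-1}-\|\chi\|-C\delta-o(1)\ge c .
$$

Run the Langevin dynamics for the two modified densities with the same noise and the same initial point [20]. The difference $y=\xi-\xi'$ obeys $\dot y=-\mathsf H_ty+b-b'$. Here $\mathsf H_t\ge c$ is an averaged Hessian, with range $R$ and bounded absolute row sums.

Let $\omega$ be the diagonal matrix with entries $e^{-a\,\mathrm{dist}(j,\Delta)/R}$, with distance in lattice units. Then $\|\omega\mathsf H_t\omega^{-1}-\mathsf H_t\|\le Ca$. For a small constant $a$ it follows that $\|\omega y\|\le C\|\omega(b-b')\|$ at all times.

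The bounded vector $b-b'$ vanishes within $R^2/20$ sites of $\Delta$, and $|U|$ is polynomial in $R$. In the limit of long times we obtain a coupling with $|\phi_i-\phi'_i|\le e^{-cR}$ throughout $\Delta$. The spins in $\Delta$ can then be made equal except with probability $e^{-cR}$. ∎

Let $\Omega_L$ be the set of tiles within distance $L$ of the central tile. Let $Q$ and $Q'$ be states of phase $m$. Sample the disorder in $\Omega_L$. Given only this, sample the exterior spins $\eta$ from $Q$ and $\eta'$ from $Q'$, independently.

**Lemma 5.** *The Gibbs measures in $\Omega_L$ with boundary conditions $\eta$ and $\eta'$ can be coupled so that the overall probability of a disagreement in $\Omega_{L/2}$ is at most $Ce^{-L^{1/25}}$.*

*Proof.* Color the tiles with $2^d$ ordered colors, adjacent tiles having different colors. Exterior tiles count as revealed and as disagreeing.

To *open* a tile, first open its unrevealed neighbors of lower color. Then reveal it in both copies, using an optimal coupling of the two conditional marginals. As long as some unrevealed tile is adjacent to a disagreeing tile, open it. When this stops, the remaining region has equal boundary conditions in the two copies, and we fill it identically. The set $\mathcal A$ of opened tiles contains all disagreements, and each of its components touches the exterior.

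Call a tile a *failure* if it disagrees although all its previously revealed neighbors agree. Those neighbors are exterior or of lower color. So every disagreeing tile is within $2^d$ of a failure or of the exterior. Every tile of $\mathcal A$ is then within $r_0=2^{d+1}$ of one.

At each step, given the history, each copy follows the Gibbs measure of the unrevealed region. Apply Lemma 4 at the step when $\Delta$ is revealed, and average over histories. For $\Delta\in\Omega_{L-2}$ this gives
$$
\Pr(\Delta\text{ fails})\le e^{-cR}\Pr(\Delta\in\mathcal A)+\sum_{\text{copies}}\Pr(\Delta\in\mathcal A,\ \Delta\text{ spoiled}), \tag{12}
$$
where spoiling refers to the final configurations. These have laws $Q$ and $Q'$, so Lemma 3 applies to them.

Let $\varphi(r)$ be the expected size of $\mathcal A\cap\Omega_r$, and suppose $r'=r+r_0+M\le L-2$. Every component of $\mathcal A\cap\Omega_{r'}$ which meets $\Omega_{r+r_0}$ has at least $M$ tiles. By Lemma 3, at most a fraction $\epsilon$ of each is spoiled in either copy, except with probability $CL^{2d}e^{-M^{1/12}}$. Summing (12) over $\Omega_{r+r_0}$ gives
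$$
\varphi(r)\le(2r_0+1)^d(e^{-cR}+2\epsilon)\,\varphi(r')+CL^{3d}e^{-M^{1/12}} .
$$
Choose $\epsilon$, and then $R$, so that the coefficient of $\varphi(r')$ is at most $1/2$. Take $M=\lceil\sqrt L\rceil$, iterate outward from $r=\lfloor L/2\rfloor$, and use $\varphi\le CL^d$. This yields $\varphi(\lfloor L/2\rfloor)\le Ce^{-L^{1/25}}$. ∎

## VI. EQUILIBRIUM STATES

We now complete the proof of Theorem 2. Letting $L\to\infty$ in Lemma 5 shows that there is at most one state of phase $m$. Some state exists by compactness, and hence one of definite phase. Its images under $G$ supply a state $Q_m$ for every $m\in\mathcal M$. Uniqueness gives $gQ_m=Q_{gm}$, and by Sec. IV every state is a mixture of the $Q_m$.

Next take $Q=Q'=Q_m$ in Lemma 5, and let $O$ be a local observable. Average over $\eta'$. We find that the Gibbs expectation of $O$ in $\Omega_L$, with boundary condition $\eta$, is within $Ce^{-L^{1/25}}$ in $L^1(Q_m)$ of a function of the disorder in $\Omega_L$ alone.

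Apply this to two distant observables, using two noninteracting boxes with sides proportional to their separation. Given the disorder and the exterior spins, the boxes are independent. The two approximating functions do not depend on the spins, which bounds the second term of (5). They depend on disjoint sets of fields, which bounds the first. This proves (c), and shows that $Q_m$ is mixing.

A block is good with label $m$ with probability at least $1-e^{-cR}$. The spatially averaged polarization of $Q_m$ is thus within $\sqrt\zeta+o(1)$ of $m$. A translate of $Q_m$ by an arbitrary lattice vector is again a mixing state, so it is some $Q_{m'}$. It has the same averaged polarization, so $m'=m$. Hence $Q_m$ is fully translation invariant, which proves (a). Since $\zeta$ can be taken arbitrarily small, the polarization tends to $m$ as $R\to\infty$, which proves (b). ∎

## VII. DISCUSSION

The mechanism of the domain phase is easiest to see at $h=\infty$. Where $\sigma=+1$, half of the sites have $\tau$ pinned to a random sign. As $\sigma$ orders, the single-site susceptibility of $\tau$ falls from $8/9$ toward $1/2$. This keeps $\tau$ disordered down to $T_M$. No four-spin coupling is needed to obtain the domain phase at positive temperature.

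Theorems 1(d) and 2 show that the intermediate phase contemplated in Ref. [4] does occur at long range. Its quadratically small width near the multicritical point agrees with the observation of Vanderbilt and Cohen [21] that a monoclinic phase requires Landau terms of eighth order.

Several questions remain open. We have not estimated $R_0$, and the nearest-neighbor results of Ref. [4] are still only numerical. Those simulations find the domain phase down to $T=0$, whereas here it gives way to the monoclinic phase, so the low-temperature behavior appears to depend on the range. Theorem 2 excludes $T=0$ and the immediate vicinity of the phase boundaries, and it does not determine the order of the transitions at finite $R$. We do not expect the exponent in (5) to be sharp.

## VIII. CONCLUSION

We have proved that a repulsive random Potts field produces a partially ordered ferroelectric phase in a three-dimensional clock model with long but finite exchange range. The same Hamiltonian has a monoclinic phase. In these phases we have found all the translation-covariant states, four and eight pure ones respectively, and shown that their connected correlations are short-ranged.

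## APPENDIX: MEAN FIELD THEORY

Here we prove Theorem 1. By symmetry we may take $\mathbf x=(x,y)$ with $x\ge y\ge0$. Put $X=\cosh^2x$, $Y=\cosh^2y$, $\lambda=8(1-q)/q^2$ and $\nu=(2+q)/4$. Define
$$
U=\lambda XY+X+Y-\nu,\qquad\varepsilon=\frac{q^2}{32XY},\qquad W=U+X+Y-\nu+\varepsilon .
$$
Multiplying the four factors $4\cosh x\cosh y-qe^{\pm x\pm y}$ gives $\Lambda=\frac14\ln(XYW)+\text{const}$. Hence
$$
\partial_xF=x\Big[\frac1K-\frac1{\mathcal K(X,Y)}\Big],\qquad
\mathcal K(X,Y)=\frac{f(X)W}{U+X},\qquad f(X)=x\coth x ,
$$
and likewise for $y$, with $\mathcal K(Y,X)$. With $P_X=t^2+(1-t^2)X$ we have
$$
f(X)=\int_0^1\frac{X\,dt}{P_X},\qquad
\alpha\equiv\frac{f(X)-f(Y)}{X-Y}=\int_0^1\frac{t^2\,dt}{P_XP_Y}. \tag{A1}
$$
Put $r=f(X)/\alpha-X=f(Y)/\alpha-Y$ and $D=r-U$. Then
$$
\frac1{\mathcal K(X,Y)}-\frac1{\mathcal K(Y,X)}=\frac{\alpha\,(X-Y)\,D}{Wf(X)f(Y)} . \tag{A2}
$$
This identity classifies the nonzero stationary points.

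- On the axis $y=0$, the transverse curvature of $F$ has the sign of $D$.
- On the diagonal $x=y$, it has the sign of $-D$.
- An *oblique* stationary point, with $x>y>0$, is a solution of $D=0$ and $\alpha W=K$. It is nondegenerate if $\nabla D\ne0$ and $\alpha W$ has nonzero derivative along the curve $D=0$.

In the first two cases, the radial curvature has the sign of the radial derivative of $\mathcal K$.

*Proof of (a).* Write $\mathcal K=f(X)[1+(Y-\nu+\varepsilon)/(U+X)]$. The logarithmic $Y$-derivative of $Y-\nu+\varepsilon$ exceeds $1/Y$, because $\nu>2\varepsilon$. That of $U+X$ is less than $1/Y$. So $\partial_Y\mathcal K>0$.

On the axis, $\Lambda=\frac12\ln(\cosh^2x-u^2\sinh^2x)$, which gives
$$
\mathcal K(X,1)=K_c\,(1-u^2\tanh^2x)\sum_{k\ge0}\frac{\tanh^{2k}x}{2k+1}.
$$
Since $u\le1/3$, this series in $\tanh^2x$ has positive coefficients. It increases from $K_c$ to infinity.

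For $K<K_c$ the origin is thus the only stationary point, and its Hessian is $1/K-1/K_c>0$. For $K>K_c$ the origin is unstable, and there is exactly one stationary point $x_0(K)$ on the positive axis. Every stationary point has $x\le x_0(K)$.

*Proof of (b).* Here $\lambda=0$ and $\nu=3/4$. We first show that $f^3$ is concave. Using $2X(X-1)f'=X-f$ and putting $z=2x$, we find
$$
\begin{aligned}
-4(X-1)^2\sinh^2\!z\,(ff''+2f'^2)&=(6+\cosh z)\,z\sinh z-2\sinh^2z-(3+2\cosh z)z^2\\
&=\sum_{k\ge3}(k-2)(2^{2k-1}-8k)\frac{z^{2k}}{(2k)!}\ \ge0 .
\end{aligned}
$$
For $X>Y$ let $\vartheta=f(X)/f(Y)>1$. Concavity of $f^3$ gives $f'(Y)/\alpha\ge(\vartheta^2+\vartheta+1)/3$. Therefore
$$
\partial_Yr=\frac{\vartheta}{\vartheta-1}\Big(\frac{f'(Y)}{\alpha}-1\Big)\ge\frac{\vartheta(\vartheta+2)}3>1,
$$
so $\partial_YD>0$ for $X>Y$. By continuity and symmetry, $D(X,X)\ge D(1,1)=3/4$. No nonzero point of the diagonal is a minimum.

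For fixed $Y$, consider
$$
\Psi(X)=-\alpha(X-Y)D=f(X)(X+2Y-\nu)-f(Y)(2X+Y-\nu).
$$
It vanishes at $X=Y$ with negative slope, and it tends to $+\infty$. The sign of $\Psi''$ is that of $2f'/|f''|-X-2Y+\nu$. This expression increases with $X$, because (A1) and the Cauchy-Schwarz inequality give $2f'f'''>3f''^2$. So $\Psi''$ changes sign at most once, from negative to positive.

It follows that $\Psi$ has exactly one zero $X_*(Y)>Y$, and that $\partial_XD<0$ there. Since $\partial_YD>0$, the function $X_*(Y)$ is increasing. The equation for $X_*(1)$ is (4), and $\mathcal K(X_*(1),1)=K_M$.

On this curve $\alpha W=\alpha(2r+\varepsilon)$. Using $\alpha r=f(Y)-\alpha Y$, we obtain
$$
\partial_X[\alpha(2r+\varepsilon)]=(2Y-\varepsilon)|\partial_X\alpha|-\frac{\alpha\varepsilon}X\ge\frac2{15X^2}-\frac1{96X^2}>0 .
$$
Here we used (A1), with $1\le P_X\le X$. The $Y$-derivative is positive by symmetry. Thus $\alpha W$ increases from $K_M$ along the curve, with positive derivative.

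For $9/8<K<K_M$ there is no oblique stationary point. The axis point has $D>0$ and is the nondegenerate global minimum. For $K>K_M$ the axis point has $D<0$. The minimum must then be oblique, and the oblique stationary point is unique and nondegenerate.

*Proof of (c) and (d).* As $K\downarrow K_c$, all stationary points approach the origin, because $x_0(K)\to0$. There the symmetric functions above are analytic in $e_1=X+Y-2$ and $e_2=(X-1)(Y-1)$. The axis is $e_2=0$ and the diagonal is $e_2=e_1^2/4$.

From $f(1+v)=1+\frac13v-\frac2{15}v^2+\frac8{105}v^3+\cdots$ we find, to first order in $(e_1,e_2)$,
$$
\begin{aligned}
3\alpha&=1-\tfrac25e_1-\tfrac8{35}e_2,\\
D&=\nu-\lambda-(\lambda-\tfrac15)e_1+(\tfrac{38}{35}-\lambda)e_2,\\
W&=4+\lambda-2\nu+\varepsilon_0+(2+\lambda-\varepsilon_0)e_1+(\lambda-\varepsilon_0)e_2,
\end{aligned}
$$
where $\varepsilon_0=q^2/32$. The constant $\nu-\lambda$ increases with $q$ and has a simple zero at $q_*$. By the proof of (a), $\mathcal K$ increases along both the axis and the diagonal near the origin. Statement (c) now follows from the classification after (A2).

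At $q_*$ we have $\lambda=\nu\approx0.7306$ and $\varepsilon_0\approx0.0266$. The gradients of $D$ and $\ln(\alpha W)$ with respect to $(e_1,e_2)$ are then approximately $(-0.53,\,0.36)$ and $(0.42,\,-0.015)$.

For $q$ slightly above $q_*$, the implicit function theorem shows that $D=0$ is a single arc running from the axis to the diagonal. It starts at $e_1$ of order $q-q_*$ and ends at $e_2$ of order $(q-q_*)^2$. Along it $de_1/de_2\approx0.67$, so $d\ln(\alpha W)/de_2\approx0.27>0$. Let $K_1<K_2$ be the values of $\alpha W$ at its two ends.

Near the origin, $D$ decreases along both the axis and the diagonal. The axis point is therefore stable for $K<K_1$ and unstable for $K>K_1$. The diagonal point is unstable for $K<K_2$ and stable for $K>K_2$. An oblique stationary point exists exactly when $K_1<K<K_2$, and it is unique and nondegenerate. Each interval thus has only one candidate for the global minimum, which proves (d). ∎
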